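# Hardy–Sobolev extremals with a boundary singularity: the three-dimensional threshold and the optimal local condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the case $n=3$, $s=0$, $\gamma>0$ of the half-space Hardy–Sobolev problem, left open by Ghoussoub and Robert. Extremals exist if and only if $\gamma>\gamma_*$, where $\gamma_*\approx0.6515$ is the root of an explicit equation. We then determine, for every dimension and all parameters, exactly which smooth boundary shapes near the singularity guarantee extremals on a bounded domain.

## 1. Introduction

Let $n\ge3$, $0\le s<2$ and $\gamma<n^2/4$. Put
$$p=\frac{2(n-s)}{n-2},\qquad \nu=\sqrt{\frac{n^2}4-\gamma},\qquad L_\gamma=-\Delta-\frac{\gamma}{|x|^2}.$$
For an open set $D\subset\mathbb R^n$ define
$$\mu(D)=\inf_{u\in D^{1,2}(D)\setminus\{0\}}\frac{Q(u)}{\|u\|_p^2},\qquad Q(u)=\int\Big(|\nabla u|^2-\gamma\frac{u^2}{|x|^2}\Big),\qquad \|u\|_p^p=\int\frac{|u|^p}{|x|^s}.$$
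Write $\mu_+=\mu(\mathbb R^n_+)$, where $\mathbb R^n_+=\{x_1>0\}$. Let $S$ be the Sobolev constant, and let $\gamma_H(D)$ be the largest $\gamma$ for which $Q\ge0$ on $D^{1,2}(D)$.

Call $\Omega$ *admissible* if it is a bounded $C^\infty$ domain with $0\in\partial\Omega$. After a rotation, near $0$,
$$\Omega=\{x_1>\varphi(x')\},\qquad \varphi(0)=0,\quad\nabla\varphi(0)=0.$$
The mean curvature at $0$ is $\Delta\varphi(0)$.

For $\gamma<\gamma_H(\Omega)$, two masses are defined in [GR].

- If $\gamma>(n^2-1)/4$, the positive solution of $L_\gamma H=0$ vanishing on $\partial\Omega\setminus\{0\}$ is a multiple of $d(x,\partial\Omega)|x|^{-n/2}\big(|x|^{-\nu}+(m_\gamma(\Omega)+o(1))|x|^{\nu}\big)$. This defines the *boundary mass* $m_\gamma(\Omega)$.
- If $n=3$, the Dirichlet Green function of $L_\gamma$ satisfies $4\pi G(x,z)=|x-z|^{-1}+R_\gamma(\Omega,x)+o(1)$ as $z\to x$. This defines the *interior mass* $R_\gamma(\Omega,x)$. The same definition applies to $\mathbb R^3_+$.

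### Previous results

Extending [GK], [GR0] and [CL], Ghoussoub and Robert proved the following [GR, Proposition 1.2, Theorems 1.8 and 11.3].

1. $\mu(\Omega)$ is attained if $\gamma\ge\gamma_H(\Omega)$. If $s=0$ and $\gamma\le0$, then $\mu(\Omega)=\mu_+=S$ and neither is attained.
2. Suppose that $\mu_+$ is attained. Then $\mu(\Omega)$ is attained if $\gamma\le(n^2-1)/4$ and $\Delta\varphi(0)<0$, or if $(n^2-1)/4<\gamma<\gamma_H(\Omega)$ and $m_\gamma(\Omega)>0$.
3. $\mu_+$ is attained if $s>0$, or if $s=0$, $n\ge4$ and $\gamma>0$.

For $n=3$, $s=0$, $\gamma>0$, the attainment of $\mu_+$ is left open in [GR] and in the survey [GR2, §13]. For this reason [GR, Theorem 1.9] assumes both a positive interior mass and one of the geometric conditions in item 2. The inequality of Benguria, Frank and Loss [BFL] implies that $\mu_+=S$ for $\gamma\le1/4$. I know of no further progress on this case.

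For $\gamma=0$ and $s>0$, Demyanov and Nazarov [DN] replaced negative mean curvature by a weaker "average concavity" condition; see also [N]. Ghoussoub, Mazumdar and Robert [GMR] later proved compactness results and the stability of nonexistence for $s>0$. For the Hardy inequality itself ($s=2$), Fall [F] showed that the half-space constant holds on small neighbourhoods of $0$.

### New results

Let $\gamma_*$ be the unique root in $(0,9/4)$ of
$$\Sigma(\gamma):=\sum_{k=0}^\infty\left[\Big(1-\frac{4\gamma}{(4k+3)^2}\Big)^{-1/2}-1\right]=\frac14 .$$
The function $\Sigma$ is continuous and strictly increasing, with $\Sigma(0)=0$ and $\Sigma(2)>2$. Hence $0<\gamma_*<2$. Numerically $\gamma_*\approx0.6515$; this value is not used in the proofs.

**Theorem 1.** *Let $n=3$ and $s=0$. If $\gamma\le\gamma_*$, then $\mu_+=S$ and $\mu_+$ is not attained. If $\gamma_*<\gamma<9/4$, then $\mu_+<S$ and $\mu_+$ is attained.*

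For general $n,s,\gamma$, consider two conditions.

**(A)** Either $s>0$; or $s=0$, $n\ge4$, $\gamma>0$; or $s=0$, $n=3$, $\gamma\ge\gamma_*$.

**(B)** There is an integer $j\ge1$ such that
$$\gamma\le\frac{n^2-(2j-1)^2}{4},\qquad \varphi(x')=O(|x'|^{j+1}),\qquad \Delta^i\varphi(0)=0\ \ (1\le i<j),\qquad \Delta^j\varphi(0)<0 .$$

The first inequality in (B) says that $2j-1\le2\nu$. The case $j=1$ is the curvature hypothesis of [GR].

**Theorem 2.** *Let $\Omega$ be admissible.*

*(a) If (A) and (B) hold, then $\mu(\Omega)<\mu_+$ and $\mu(\Omega)$ is attained.*

*(b) If (A) or (B) fails, then $\mu(\Omega\cap B_\delta)=\mu_+$ for small $\delta>0$. Moreover, some admissible domain that coincides with $\Omega$ near $0$ has no extremal.*

Thus (A) and (B) together are necessary and sufficient for the shape of $\partial\Omega$ near $0$ to guarantee extremals. For example, under (A), the shape $\varphi=-|x'|^4$ guarantees extremals exactly when $\gamma\le(n^2-9)/4$. A point with zero mean curvature and nonzero second fundamental form never does. When (A) or (B) fails, a particular domain may still have extremals for global reasons, as in items 1 and 2.

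**Theorem 3.** *Let $n=3$, $s=0$, let $\Omega$ be admissible, and let $0<\gamma<\gamma_H(\Omega)$.*

*(a) If $\gamma\le\gamma_*$, then $\mu(\Omega)$ is attained if and only if $R_\gamma(\Omega,x)>0$ for some $x\in\Omega$.*

*(b) If $\gamma_*\le\gamma\le2$ and the mean curvature at $0$ is negative, then $\mu(\Omega)$ is attained.*

*(c) If $\gamma>2$ and $m_\gamma(\Omega)>0$, then $\mu(\Omega)$ is attained.*

For every $\gamma$, this removes one of the two hypotheses of [GR, Theorem 1.9]. By Theorem 2(b), the range $[\gamma_*,2]$ in part (b) is optimal. It includes $\gamma_*$, where the half-space has no extremal.

In Theorem 2(a), the case $j=1$ with parameters as in item 3 is due to [GR] and its predecessors. The case $\gamma=0$, $s>0$ is covered by the average concavity results of [DN]. To my knowledge the remaining cases, the converse (b) and Theorem 1 are new. Section 3 relies on the work of Druet [D].

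## 2. Preliminaries

### 2.1 Quoted results

**(K1)** If $D$ is an open subset of an admissible domain $\Omega$ and $\mu(D)<\mu_+$, then $\mu(D)$ is attained.

This is [GR, Theorem 4.4], stated there for $D=\Omega$. Its proof uses only weak compactness, the Brezis–Lieb lemma, and inequalities valid on all of $D^{1,2}(\Omega)$ [GR, Proposition 4.3]. It therefore applies unchanged to the closed subspace $D^{1,2}(D)$.

Also, $\mu(\Omega\cap B_\delta)\le\mu_+$ for every $\delta>0$, by rescaling functions in $C_c^\infty(\mathbb R^n_+)$.

**(K2)** Let $s=0$. Then $\mu_+\le S$, and $\mu_+$ is attained if $\mu_+<S$. The strict inequality holds for $n\ge4$, $\gamma>0$ [GR, Proposition 12.1 and its proof].

**(K3)** A nonnegative extremal for $\mu_+$ is positive and depends only on $(x_1,|x'|)$. It is asymptotic to a positive multiple of $x_1|x|^{-n/2+\nu}$ at $0$, and to a positive multiple of $x_1|x|^{-n/2-\nu}$ at infinity [GR, Theorems 1.4 and 13.1].

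**(K4)** (Druet [D].) Let $D\subset\mathbb R^3$ be a smooth bounded domain, and let $V\in C^\infty(\overline D)$ with $-\Delta+V$ coercive. The infimum of $\int(|\nabla u|^2+Vu^2)/\|u\|_{L^6}^2$ over $H^1_0(D)$ is less than $S$ if and only if the interior mass of $-\Delta+V$ is positive somewhere.

### 2.2 Cylindrical coordinates

Write $x=e^{-t}\omega$ with $\omega\in\mathbb S^{n-1}$, and $u(x)=|x|^{-(n-2)/2}w(t,\omega)$. We identify sets with their images in $\mathbb R\times\mathbb S^{n-1}$. Then $D^{1,2}$ becomes $H^1_0$, and
$$Q(w)=\int(|\nabla w|^2+\lambda w^2),\qquad \|w\|_p^p=\int|w|^p,\qquad \lambda=\nu^2-(n-1).$$
We write $Q(\cdot,\cdot)$ for the bilinear form, and $[w]=|\nabla w|+|w|$. Functions are extended by zero.

Put $\omega=(\sin\theta,\xi\cos\theta)$ with $\xi\in\mathbb S^{n-2}$, and replace $\theta$ by
$$y=\int_0^\theta\cos^{n-2}\theta'\,d\theta'\in[-y_0,y_0].$$
The volume element is then $dt\,dy\,d\xi$, and
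$$|\nabla w|^2=w_t^2+a(y)^2w_y^2+b(y)|\nabla_\xi w|^2,\qquad a=\cos^{n-2}\theta,\quad b=\cos^{-2}\theta .$$
Since $a'(y)=-(n-2)\tan\theta$, we have
$$aa''=-(n-2)b.\tag{1}$$
A bar over a function denotes its mean over $\xi$.

The half-space becomes $\mathcal C=\{y>0\}$. The first Dirichlet eigenfunction of the hemisphere is $\omega_1$, with eigenvalue $n-1$. Hence, for $0\le\beta<\nu$,
$$Q(w)-\beta^2\int w^2\ge c_\beta\|w\|_{H^1}^2\qquad\text{on }H^1_0(\mathcal C).\tag{2}$$
By (K3), Hopf's lemma and elliptic estimates, a nonnegative extremal $W=W(t,y)$ for $\mu_+$ is $C^2$ up to the boundary and satisfies
$$[W]\le Ce^{-\nu|t|},\qquad W_y(t,0)\ge ce^{-\nu|t|}.\tag{3}$$

### 2.3 The boundary and its flattening

For a function $\zeta(t,\xi)$, put $D_T(\zeta)=\{t>T,\ y>\zeta(t,\xi)\}$.

Suppose that $\varphi=O(|x'|^{\kappa+1})$ for an integer $\kappa\ge1$. Then $\psi(r,\xi)=\varphi(r\xi)/r$ is smooth up to $r=0$ and is $O(r^\kappa)$. With $r=e^{-t}$, the boundary has the equation $\tan\theta=\psi(r\cos\theta,\xi)$. By the implicit function theorem its solution is smooth up to $r=0$, and $\theta=\psi(r,\xi)+O(r^{3\kappa})$. Also $y=\theta+O(\theta^3)$.

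So, for large $T$, we have $\Omega\cap B_{e^{-T}}=D_T(\zeta)$, where $\zeta$ and all its derivatives are $O(e^{-\kappa t})$, and
$$\zeta=e^t\varphi(e^{-t}\xi)+O(e^{-3\kappa t}),\qquad
\bar\zeta=\sum_{1\le 2i-1<3\kappa}c_i\,\Delta^i\varphi(0)\,e^{-(2i-1)t}+O(e^{-3\kappa t}).\tag{4}$$
Here $c_i>0$ are the constants in Pizzetti's expansion of spherical means.

Now let $\zeta$ be any smooth function with $[\zeta]=O(e^{-\sigma t})$, where $\sigma>0$. Fix a smooth function $\chi(y)$ equal to $1$ near $0$ and to $0$ for $y\ge y_0/3$. Put $N=\{0<y<y_0/3\}$. For large $T$, the map
$$\Psi(t,y,\xi)=(t,\ y+\chi(y)\zeta(t,\xi),\ \xi)$$
is a diffeomorphism from $D_T(0)$ onto $D_T(\zeta)$. The pulled-back metric is standard outside $N$, and differs from the standard metric by $O(e^{-\sigma t})$ in $N$.

Writing $\hat v=v\circ\Psi^{-1}$, we obtain for $v,f\in H^1_0(D_T(0))$
$$|Q(\hat v,\hat f)-Q(v,f)|\le C\int_Ne^{-\sigma t}[v][f],\qquad
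\Big|\int|\hat v|^p-\int|v|^p\Big|\le C\int_Ne^{-\sigma t}|v|^p,\tag{5}$$
with $C$ independent of $T$. In particular, (2) holds on $H^1_0(D_T(\zeta))$, uniformly for large $T$.

### 2.4 Symmetrization

For $0\le w\in H^1$, let $w^*(t,\cdot)$ be the rearrangement of $w(t,\cdot)$ that is a nondecreasing function of $y$ alone. This is spherical cap symmetrization [Ba, SW]. It commutes with truncation. For bounded $h\ge0$ it preserves $\int h(t)w^q$, and
$$\int h(t)|\nabla w^*|^2\le\int h(t)|\nabla w|^2.\tag{6}$$
Indeed, $w^*$ is a limit of iterated polarizations, each of which preserves the right side of (6).

Because the volume element is $dt\,dy\,d\xi$, the set $\{y>\zeta\}$ is rearranged into $\{y>\bar\zeta\}$. Hence $w\in H^1_0(D_T(\zeta))$ implies $w^*\in H^1_0(D_T(\bar\zeta))$, and
$$\mu(D_T(\zeta))\ge\mu(D_T(\bar\zeta)).\tag{7}$$

## 3. Dimension three

In this section $n=3$ and $s=0$.

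**Lemma 4.** *Let $D$ be $\mathbb R^3_+$ or an admissible domain, and let $0\le\gamma<\gamma_H(D)$.*

*(i) $\mu(D)<S$ if and only if $R_\gamma(D,x)>0$ for some $x\in D$.*

*(ii) If $\mu(D)=S$, then $\mu(D)$ is not attained.*

*Proof.* (i) Exhaust $D$ by an increasing sequence of smooth domains $D_k\Subset D$. Then $\mu(D_k)\downarrow\mu(D)$, and (K4) applies to each $D_k$. It therefore suffices to show that $R_\gamma(D_k,x)\uparrow R_\gamma(D,x)$.

Monotonicity follows from the maximum principle. For convergence, take $\rho\in C_c^\infty(D)$ equal to $1$ near $x$, and write
$$4\pi G_D(x,\cdot)=\rho\,|x-\cdot|^{-1}+g,\qquad g\in D^{1,2}(D).$$
For large $k$, the corresponding function $g_k$ for $D_k$ is the $Q$-orthogonal projection of $g$ onto $H^1_0(D_k)$. Hence $g_k\to g$ in $D^{1,2}$. Since $L_\gamma(g-g_k)=0$ near $x$, interior estimates give $g_k(x)\to g(x)$.

(ii) We use Druet's second variation argument. Let $u\ge0$ be an extremal with $\int u^6=1$. By Hersch's centre-of-mass lemma, there is a conformal map $f=(f_1,\dots,f_4)$ from $\mathbb R^3$ onto $\mathbb S^3$ minus a point such that $\int u^6f_i=0$ for all $i$. If $\varrho$ is its conformal factor, then $\sum|\nabla f_i|^2=3\varrho^2$ and $\int_{\mathbb R^3}\varrho^3=2\pi^2$. In particular $uf_i\in D^{1,2}(D)$.

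Minimality along $u(1+\tau f_i)$ gives $Q(uf_i)\ge5S\int u^6f_i^2$. The Euler–Lagrange equation gives $Q(uf_i)=S\int u^6f_i^2+\int u^2|\nabla f_i|^2$. Summing over $i$ and using Hölder's inequality, we get
$$4S\le3\int u^2\varrho^2\le3\Big(\int_D\varrho^3\Big)^{2/3}<3(2\pi^2)^{2/3}=4S,$$
a contradiction. ∎

**Proof of Theorem 1.** By item 1 of the introduction we may assume $\gamma>0$. The heat kernel of $\mathbb S^2$ at distance $d$ is
$$K_\tau(d)=\sum_{l\ge0}\frac{2l+1}{4\pi}e^{-l(l+1)\tau}P_l(\cos d),$$
and it is decreasing in $d\in[0,\pi]$ [CY].

Let $k_\tau$ be the Dirichlet heat kernel of the hemisphere. By reflection, $k_\tau(\omega,\omega)=K_\tau(0)-K_\tau(2\theta)$. So $k_\tau(\omega,\omega)$ is largest at the pole $e_1$. Also
$$k_\tau(e_1,\omega)=\sum_{l\text{ odd}}\frac{2l+1}{2\pi}e^{-l(l+1)\tau}P_l(\omega_1).$$

Here $\lambda=\frac14-\gamma$. The Green function of $-\Delta+\lambda$ on $\mathcal C$ is
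$$\int_0^\infty(4\pi\tau)^{-1/2}e^{-(t-t')^2/4\tau}\,e^{(\gamma-1/4)\tau}\,k_\tau(\omega,\omega')\,d\tau .\tag{8}$$
It equals $(|x||z|)^{1/2}G(x,z)$, where $x=e^{-t}\omega$, $z=e^{-t'}\omega'$, and $G$ is the Green function of $L_\gamma$ on $\mathbb R^3_+$.

For $\gamma=0$, the method of images gives $R_0(\mathbb R^3_+,x)=-1/(2x_1)$. Subtract the case $\gamma=0$ from (8), take $\omega'=\omega$, and let $t'\to t$. Monotone convergence gives
$$|x|\,R_\gamma(\mathbb R^3_+,x)=-\frac1{2\omega_1}+4\pi\int_0^\infty(4\pi\tau)^{-1/2}e^{-\tau/4}(e^{\gamma\tau}-1)\,k_\tau(\omega,\omega)\,d\tau .$$
Both terms on the right are largest at $\omega=e_1$.

Put $\nu_l=\sqrt{(l+\frac12)^2-\gamma}$. Using $\int_0^\infty(4\pi\tau)^{-1/2}e^{-c^2\tau}d\tau=1/(2c)$, we find
$$\max_x|x|\,R_\gamma(\mathbb R^3_+,x)=-\frac12+\sum_{l\text{ odd}}(2l+1)\Big(\frac1{\nu_l}-\frac1{l+1/2}\Big)=2\Sigma(\gamma)-\frac12 .\tag{9}$$
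This is positive exactly when $\gamma>\gamma_*$. Lemma 4 and (K2) complete the proof. ∎

We record two consequences for use in Section 4.

- When $\gamma=\gamma_*$, the mass $R_\gamma(\mathbb R^3_+,\cdot)$ vanishes on the axis $\omega=e_1$.
- By (8), the Green function on $\mathcal C$ with pole $(0,e_1)$ is, for $t\neq0$,
$$W=\sum_{l\text{ odd}}\frac{2l+1}{4\pi\nu_l}e^{-\nu_l|t|}P_l(\omega_1).\tag{10}$$
Since $\nu_1=\nu$, this series and Hopf's lemma show that $W$ satisfies (3) outside any neighbourhood of its pole.

**Proof of Theorem 3.** (a) By Theorem 1, $\mu(\Omega)\le\mu_+=S$. If the interior mass is positive somewhere, Lemma 4(i) and (K1) give an extremal. Otherwise $\mu(\Omega)=S$, and Lemma 4(ii) excludes one.

Part (b) is the case $j=1$ of Theorem 2(a), which is proved next. Part (c) follows from item 2 of the introduction, because $\gamma>2>\gamma_*$ and so $\mu_+$ is attained. ∎

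## 4. Proof of Theorem 2(a)

By (K1) it suffices to prove $\mu(\Omega)<\mu_+$. Apply (4) with $\kappa=j$, and fix $T$ so large that
$$[\zeta]\le Ce^{-jt},\qquad -Ce^{-(2j-1)t}\le\bar\zeta\le-ce^{-(2j-1)t}\qquad(t\ge T).$$

By (A) and Theorem 1, one of the following two cases occurs.

- **Case I:** $\mu_+$ is attained. Let $W\ge0$ be an extremal with $\|W\|_p=1$, and put $F(w)=\lambda w^2-\frac{2\mu_+}{p}|w|^p$.
- **Case II:** $n=3$, $s=0$, $\gamma=\gamma_*$. Let $W$ be the Green function (10), and put $F(w)=\lambda w^2$.

In both cases $W=W(t,y)$ satisfies $\Delta W=\frac12F'(W)$ and (3), away from the pole in Case II.

Let $\rho(t)$ be a smooth cutoff equal to $0$ for $t\le T$ and to $1$ for $t\ge T+1$. For large $L$ put
$$W_L=W(t-L,y),\qquad v=\rho W_L,\qquad w=v\circ\Psi^{-1},$$
$$\mathcal E=\int\Big(|\nabla w|^2+F(w)-|\nabla W_L|^2-F(W_L)\Big).$$
The integrand vanishes on $\{t>T+1,\ y>y_0/3\}$, so $\mathcal E$ is also defined in Case II.

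Let $I_m=\int_T^\infty e^{-mt-2\nu|t-L|}\,dt$. As $L\to\infty$, this is comparable to $e^{-mL}$, $Le^{-2\nu L}$ or $e^{-2\nu L}$, according as $m<2\nu$, $m=2\nu$ or $m>2\nu$. Since $2j-1\le2\nu$,
$$I_{2j}+e^{-2\nu L}=o(I_{2j-1}).\tag{11}$$

**Claim.** *For large $L$, $\mathcal E\le-cI_{2j-1}$.*

Replacing $W_L$ by $v$ changes the integral by $O(e^{-2\nu L})$. Put $\eta=\chi\zeta$, so that $w(t,y+\eta,\xi)=v(t,y)$. Changing variables by $\Psi$ turns the density $|\nabla w|^2+F(w)$ into
$$(v_t^2+F(v))(1+\eta_y)-2v_tv_y\eta_t+\frac{v_y^2}{1+\eta_y}\Big(\eta_t^2+a(y+\eta)^2+b(y+\eta)|\nabla_\xi\eta|^2\Big).$$
Expanding in $\eta$ gives
$$\mathcal E=\int_N\Big[(v_t^2+F(v)-a^2v_y^2)\eta_y-2v_tv_y\eta_t+2aa'v_y^2\eta\Big]+O(I_{2j}+e^{-2\nu L}).$$

Integrate by parts, using $\Delta v=v_{tt}+(a^2v_y)_y$, $a(0)=1$ and $v(t,0)=0$. The integral over $N$ becomes
$$\iint\zeta\,v_y(t,0)^2\,dt\,d\xi+2\int_N\eta\,v_y\Big(\Delta v-\tfrac12F'(v)\Big).$$
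The second integrand is supported in $T\le t\le T+1$, so the second term is $O(e^{-2\nu L})$. In the first term we may replace $\zeta$ by $\bar\zeta$. By (3), that term is at most $-cI_{2j-1}+O(e^{-2\nu L})$. The claim follows from (11).

**Conclusion in Case I.** Put $d=\|w\|_p^p-1$. Then
$$d=\int v^p\chi'\bar\zeta+O(e^{-2\nu L})=O(I_{2j-1}).$$
Hence $Q(w)-\mu_+\|w\|_p^2=\mathcal E+O(d^2)<0$ for large $L$. Since $w\in H^1_0(\Omega)$, we get $\mu(\Omega)<\mu_+$.

**Conclusion in Case II.** If $\gamma\ge\gamma_H(\Omega)$, then $\mu(\Omega)\le0<\mu_+$ by [GR, Proposition 4.1]. So assume $\gamma<\gamma_H(\Omega)$.

Let $\mathcal G$ be the Green function of $-\Delta+\lambda$ on $\Omega$ with pole $X=(L,e_1)$, and put $z=\mathcal G-w\in H^1_0(\Omega)$. Choose a small ball $U$ about $X$ such that $w=W_L$ near $\overline U$. Then $(-\Delta+\lambda)z=0$ near $\overline U$.

Let $Q'$ be the form $Q$ integrated outside $U$, and let $\partial_n$ be the outward normal derivative on $\partial U$. Green's formula gives
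$$Q'(W_L)=-\int_{\partial U}W_L\partial_nW_L,$$
$$Q'(w)=Q'(\mathcal G,\mathcal G-2z)+Q'(z)=-\int_{\partial U}(W_L-z)\,\partial_n(W_L+z)+Q'(z).$$
Subtracting,
$$\mathcal E=\int_{\partial U}(z\,\partial_nW_L-W_L\partial_nz)+\int_{\partial U}z\,\partial_nz+Q'(z)=-z(X)+Q(z).$$
Since $\mathcal E<0$ and $Q(z)\ge0$, we get $z(X)>0$.

On the other hand, with $x=e^{-L}e_1$,
$$4\pi z(X)=|x|\big(R_\gamma(\Omega,x)-R_\gamma(\mathbb R^3_+,x)\big)=|x|\,R_\gamma(\Omega,x).$$
Thus $R_\gamma(\Omega,x)>0$, and Lemma 4(i) gives $\mu(\Omega)<S=\mu_+$. ∎

## 5. Proof of Theorem 2(b)

We need two lower bounds. In this section all constants are independent of the large parameter $T$.

### 5.1 A rapidly decaying enlargement does not lower the constant

**Proposition 5.** *Let $\sigma>2\nu$, $\sigma\ge1$ and $\alpha>0$. Then $\mu(D_T(-\alpha e^{-\sigma t}))\ge\mu_+$ for large $T$.*

*Proof.* Write $D=D_T(-\alpha e^{-\sigma t})$, and suppose that $\mu(D)<\mu_+$. The bounded set $D$ lies in $\{x_1>-C|x|^2\}$, the exterior of a ball whose boundary passes through $0$. So $D$ lies in an admissible domain.

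By (K1) and (6) there is an extremal $w=w^*\ge0$ with $\|w\|_p=1$. It satisfies
$$-\Delta w+\lambda w=\mu(D)w^{p-1}\ \text{ in }D,\qquad \|w\|_{H^1}\le C.$$
Let $v=w\circ\Psi$, which is also nondecreasing in $y$. Define
$$m(t)=\int_{\{\omega_1>0\}} v(t,\omega)\,\omega_1\,d\omega,\qquad E=\int_Ne^{-\sigma t}[v]^2,\qquad J=\int v^{p-1}e^{-\nu t}\omega_1>0 .$$
For $g\in H^1(\mathbb R)$, regarding $g\omega_1$ as a function on $\mathcal C$, we have
$$Q(v,g\omega_1)=\int(m'g'+\nu^2mg)\,dt.\tag{12}$$

*Step 1: $m$ controls $E$.* We have $\|m\|_\infty\le C\|m\|_{H^1(\mathbb R)}\le C$. Monotonicity in $y$ gives
$$v,\,w\le Cm(t)\le C\qquad\text{for }y\le2y_0/3.\tag{13}$$
Test the equation with $e^{-\sigma t}\chi_1(y)^2w$, where $\chi_1=1$ for $y\le y_0/3$ and $\chi_1=0$ for $y\ge2y_0/3$. The resulting Caccioppoli inequality and (13) give
$$E\le C\int_{\{y<2y_0/3\}}e^{-\sigma t}(w^2+w^p)\le C\int_T^\infty e^{-\sigma t}m(t)^2\,dt.\tag{14}$$

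*Step 2: $J$ controls $E$.* For $\tau>T$, let $g(t)=e^{-\nu|t-\tau|}-e^{-\nu(t+\tau-2T)}$ for $t\ge T$, and $g=0$ for $t<T$. On $(T,\infty)$,
$$-g''+\nu^2g=2\nu\delta_\tau,\qquad |g|+|g'|\le Ce^{\nu(\tau-t)}.$$
Put $f=g\omega_1$. By (12), (5), the equation for $w$ and the Cauchy–Schwarz inequality,
$$2\nu\,m(\tau)=Q(v,f)\le\mu(D)\int w^{p-1}\hat f+C\int_Ne^{-\sigma t}[v][f]\le Ce^{\nu\tau}(J+E^{1/2}).$$
Inserting this in (14) gives $E\le Ce^{-(\sigma-2\nu)T}(J^2+E)$. So, for large $T$,
$$E\le Ce^{-(\sigma-2\nu)T}J^2.\tag{15}$$

*Step 3: a remainder term.* This step is in the spirit of Brezis and Lieb [BL]. Let $h=e^{-\nu|t-T|}\omega_1\in H^1_0(\mathcal C)$. Then $Q(h)$ is independent of $T$, and $Q(v,h)=2\nu\,m(T)=0$ by (12). Also $\int v^{p-1}h=e^{\nu T}J\ge J$.

By convexity of $\|\cdot\|_p^2$, for every $r>0$,
$$Q(v)+r^2Q(h)=Q(v+rh)\ge\mu_+\|v+rh\|_p^2\ge\mu_+\big(\|v\|_p^2+2r\|v\|_p^{2-p}J\big).$$
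Since $\|v\|_p$ is close to $1$, optimizing in $r$ gives $Q(v)-\mu_+\|v\|_p^2\ge cJ^2$.

On the other hand, (5) and (13) give
$$Q(v)-\mu_+\|v\|_p^2\le\mu(D)-\mu_++CE\le CE.$$
So $cJ^2\le CE$, which contradicts (15) for large $T$. ∎

### 5.2 An oscillation with small mean does not lower the constant

**Proposition 6.** *Assume that $s>0$, or that $s=0$ and $\mu_+<S$. Let $\zeta$ describe $\partial\Omega$ as in §2.3. Suppose that $\varphi$ vanishes to order exactly $\kappa+1$, that $\kappa<\nu$, and that $\bar\zeta=O(e^{-(2\kappa+1)t})$. Then $\mu(D_T(\zeta))\ge\mu_+$ for large $T$.*

*Proof.* By (4), $\zeta=e^{-\kappa t}(\psi_0(\xi)+o(1))$ with $\psi_0\not\equiv0$.

Suppose that $\mu_T:=\mu(D_T(\zeta))<\mu_+$ along a sequence $T\to\infty$. We pass to subsequences freely. By (K1) there are extremals $w=w_T\ge0$ with $\|w\|_p=1$. We shall obtain incompatible upper and lower bounds for the symmetrization deficit
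$$\mathcal D=Q(w)-Q(w^*)=\int|\nabla w|^2-\int|\nabla w^*|^2 .$$

*Step 1: convergence.* By (2) and (5), $v=w\circ\Psi$ is a bounded minimizing sequence for $\mu_+$, with $\|v\|_p\to1$.

Suppose that every sequence of $t$-translates of $v$ tends weakly to $0$. Rellich's theorem and the Sobolev inequality on unit slabs then give $v\to0$ in $L^q$ for $2<q<2n/(n-2)$. This is impossible if $s>0$.

If $s=0$, put $v_1=\min(v,1)$ and $v_2=(v-1)_+$. The integrals of $v_1^p$, $v_1v_2$ and $v_2^2$ are bounded by $\int v^q$, so they tend to $0$. Hence
$$Q(v)=Q(v_1)+Q(v_2)+o(1)\ge S\|v_2\|_p^2+o(1)=S+o(1),$$
contrary to $\mu_+<S$.

So there are $L=L_T$ such that $v(\cdot+L)\rightharpoonup W\neq0$. With $\vartheta=\|W\|_p^p$, the Brezis–Lieb lemma gives
$$\mu_+=Q(W)+\lim Q(v(\cdot+L)-W)\ge\mu_+\big(\vartheta^{2/p}+(1-\vartheta)^{2/p}\big).$$
Hence $\vartheta=1$, the convergence is strong in $H^1$, and $W$ is an extremal for $\mu_+$. By (K3), $W=W(t,y)>0$. In particular $L-T\to\infty$.

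The functions $v(\cdot+L)$ solve the Euler–Lagrange equation for metrics that converge smoothly on compact slabs. The potentials $v(\cdot+L)^{p-2}$ converge in $L^{n/2}$ on such slabs. The Brezis–Kato argument therefore gives uniform $L^q$ bounds there for all $q<\infty$. By $W^{2,q}$ estimates,
$$v(\cdot+L)\to W\quad\text{in }C^1_{\rm loc}(\overline{\mathcal C}).\tag{16}$$

*Step 2: the upper bound.* Put $\varepsilon=e^{-\kappa L}$ and $z=e^{-\kappa(t-L)}w\in H^1_0(D_T(\zeta))$. Testing the equation with $e^{-2\kappa(t-L)}w$ gives, for any $\Lambda>0$,
$$Q(z)-\kappa^2\int z^2=\mu_T\int w^{p-2}z^2\le\mu_+\Big(e^{2\kappa\Lambda}+\|w\|^{p-2}_{L^p(\{t<L-\Lambda\})}\|z\|_p^2\Big).$$
Since $\kappa<\nu$, the left side is at least $c\|z\|_{H^1}^2$. By the strong convergence in Step 1, we can fix $\Lambda$ so large that the last term is absorbed. Thus $\|z\|_{H^1}\le C$. With Hölder's inequality for $\int w^{p-2}z^2$, this gives
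$$\int e^{-2\kappa t}\big([w]^2+w^p\big)\le C\varepsilon^2 .$$
By (6), the same bound holds for $w^*$.

Now $w^*\in H^1_0(D_T(-\alpha e^{-(2\kappa+1)t}))$ for a fixed $\alpha$. Flatten this domain, and use (5) and the half-space inequality. We get
$$Q(w^*)\ge\mu_+-C\int e^{-(2\kappa+1)t}\big([w^*]^2+(w^*)^p\big)\ge\mu_+-Ce^{-T}\varepsilon^2 .$$
Since $Q(w)<\mu_+$,
$$\mathcal D=o(\varepsilon^2).\tag{17}$$

*Step 3: the deficit in terms of level sets.* By (3), we can choose small $y_1,\ell_0>0$ such that, for $0\le t\le1$, we have $W_y\ge c$ for $0\le y\le y_1$ and $W\ge2\ell_0$ for $y\ge y_1$. Put $K=[0,1]\times[0,\ell_0]\times\mathbb S^{n-2}$.

By (16), for large $T$ there is a function $Y$ on $K$ such that
$$\{w(L+t,\cdot)>\ell\}=\{y>Y(t,\ell,\xi)\}\qquad(0\le t\le1,\ 0\le\ell\le\ell_0).$$
Moreover $Y\to Z$ in $C^1(K)$, where $Z(t,\ell)$ is defined by $W(t,Z)=\ell$. We have $Z_\ell>0$ and $Z(t,0)=0$. The corresponding level sets of $w^*$ are $\{y>\bar Y\}$.

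Taking $\ell$ as a variable in place of $y$ gives
$$\int_{\{L<t<L+1\}}|\nabla\min(w,\ell_0)|^2=\mathcal A(Y):=\int_K\frac{Y_t^2+a(Y)^2+b(Y)|\nabla_\xi Y|^2}{Y_\ell},$$
and likewise for $w^*$ and $\bar Y$. Apply (6) to $w$ outside this slab, and to $(w-\ell_0)_+$ inside it. This yields $\mathcal D\ge\mathcal A(Y)-\mathcal A(\bar Y)$.

Put $\eta=Y-\bar Y$, which tends to $0$ in $C^1(K)$, and expand the integrand of $\mathcal A$ about $\bar Y$. The linear terms integrate to zero, because their coefficients do not depend on $\xi$ and $\bar\eta=0$. In the quadratic terms we use (1) and replace $\bar Y$ by its limit $Z$. The result is
$$\mathcal D\ge\mathcal B(\eta)-o(1)\|\eta\|^2_{H^1(K)},\tag{18}$$
where, with $a,a',b$ evaluated at $Z$,
$$\mathcal B(\eta)=\int_K\frac1{Z_\ell}\left[\Big(\eta_t-\frac{Z_t}{Z_\ell}\eta_\ell\Big)^2+\Big(a'\eta-\frac{a}{Z_\ell}\eta_\ell\Big)^2+b\big(|\nabla_\xi\eta|^2-(n-2)\eta^2\big)\right].$$

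The first nonzero eigenvalue of $\mathbb S^{n-2}$ is $n-2$. So, when $\bar\eta=0$, each of the three terms has a nonnegative integral. The formula also shows that
$$\mathcal B(\eta)\ge c\|\eta\|_{H^1(K)}^2-C\|\eta\|_{L^2(K)}^2.\tag{19}$$

*Step 4: the contradiction.* On the face $\ell=0$,
$$\eta(t,0,\xi)=(\zeta-\bar\zeta)(L+t,\xi)=\varepsilon\big(e^{-\kappa t}\psi_0(\xi)+o(1)\big).\tag{20}$$
By the trace inequality, $\|\eta\|_{H^1(K)}\ge c\varepsilon$. So (17) and (18) give $\mathcal B(\eta/\|\eta\|_{H^1})\to0$.

Let $\eta^0$ be a weak limit of $\eta/\|\eta\|_{H^1}$. By (19) and Rellich's theorem, $\eta^0\ne0$. By weak lower semicontinuity, $\mathcal B(\eta^0)=0$.

Write $\eta^0=a(Z)f$. The vanishing of the second square in $\mathcal B$ gives $f_\ell=0$. The vanishing of the first then gives $f_t=0$. Thus $f=f(\xi)\not\equiv0$, and the trace of $\eta^0$ on $\ell=0$ is $f(\xi)$.

By (20), this trace is also a constant multiple of $e^{-\kappa t}\psi_0(\xi)$. That is impossible, since $\kappa>0$. ∎

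### 5.3 Completion of the proof

We first show that $\mu(\Omega\cap B_\delta)\ge\mu_+$ for small $\delta$. The reverse inequality was noted after (K1).

**Suppose that (A) fails.** If $s=0$ and $\gamma\le0$, the claim follows from Sobolev's inequality.

Otherwise $n=3$, $s=0$ and $0<\gamma<\gamma_*$. Choose $c>0$ such that $\Omega\cap B_\delta\subset\{x_1>-c|x|^2\}$ for small $\delta$. The Möbius map
$$M(x)=\frac{x+c|x|^2e_1}{1+2cx_1+c^2|x|^2}$$
sends $\Omega\cap B_\delta$ into $\mathbb R^3_+$, and satisfies $M(0)=0$, $M'(0)=I$.

For $u\in C_c^\infty(\Omega\cap B_\delta)$, define $\tilde u$ by $u=|M'|^{1/2}\,\tilde u\circ M$, where $|M'|$ is the conformal factor. The Dirichlet integral and the $L^6$ norm are preserved, while
$$\int\frac{\tilde u^2}{|x|^2}=\int\frac{|M'|^2}{|M|^2}u^2\ge(1-C\delta)\int\frac{u^2}{|x|^2}.$$
Choose $\delta$ with $(1-C\delta)\gamma_*\ge\gamma$. Theorem 1 at the parameter $\gamma_*$, applied to $\tilde u$, gives $Q(u)\ge S\|u\|_6^2=\mu_+\|u\|_6^2$.

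**Suppose that (A) holds and (B) fails.** If $\varphi$ vanishes to infinite order, then $\zeta=O(e^{-\sigma t})$ for every $\sigma$, and Proposition 5 applies.

Otherwise let $\kappa+1$ be the order of vanishing. If $\Delta^j\varphi(0)\ne0$ for some $j\le\kappa$, take the least such $j$ and put $\sigma=2j-1$. If there is no such $j$, put $\sigma=2\kappa+1$. Since $3\kappa\ge2\kappa+1$, (4) gives $\bar\zeta=O(e^{-\sigma t})$. There are three cases.

1. $\sigma>2\nu$. Apply (7) and Proposition 5.
2. $\sigma=2j-1\le2\nu$ with $j\le\kappa$. Since (B) fails, $\Delta^j\varphi(0)>0$. By (4), $\bar\zeta>0$ for large $t$. So $D_T(\bar\zeta)\subset\mathcal C$, and (7) gives the claim.
3. $\sigma=2\kappa+1\le2\nu$. Then $\kappa<\nu$. If $n=3$, the inequality $2\nu\ge3$ forces $\gamma\le0$, so (A) gives $s>0$. If $n\ge4$, then (A) and (K2) give either $s>0$, or $s=0$ and $\mu_+<S$. In each case Proposition 6 applies.

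This proves $\mu(\Omega\cap B_\delta)=\mu_+$ for small $\delta$. We may also assume that $\Omega\cap B_\delta$ is connected.

Finally, choose an admissible $\Omega'\subset\Omega\cap B_{\delta/2}$ that coincides with $\Omega$ near $0$. Then $\mu(\Omega')=\mu_+$. If $u$ were an extremal for $\Omega'$, then $|u|$ would be a nonnegative extremal for $\Omega\cap B_\delta$ that vanishes on a nonempty open subset. This contradicts the strong maximum principle. ∎

## References

[Ba] A. Baernstein II, *Symmetrization in Analysis*, Cambridge University Press, 2019.

[BFL] R. Benguria, R. Frank, M. Loss, The sharp constant in the Hardy–Sobolev–Maz'ya inequality in the three dimensional upper half-space, *Math. Res. Lett.* 15 (2008), 613–622.

[BL] H. Brezis, E. Lieb, Sobolev inequalities with remainder terms, *J. Funct. Anal.* 62 (1985), 73–86.

[CL] J.-L. Chern, C.-S. Lin, Minimizers of Caffarelli–Kohn–Nirenberg inequalities with the singularity on the boundary, *Arch. Ration. Mech. Anal.* 197 (2010), 401–432.

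[CY] J. Cheeger, S.-T. Yau, A lower bound for the heat kernel, *Comm. Pure Appl. Math.* 34 (1981), 465–480.

[D] O. Druet, Elliptic equations with critical Sobolev exponents in dimension 3, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 19 (2002), 125–142.

[DN] A. V. Demyanov, A. I. Nazarov, On solvability of Dirichlet problem to semilinear Schrödinger equation with singular potential, *J. Math. Sci. (N.Y.)* 143 (2007), 2857–2868.

[F] M. M. Fall, On the Hardy–Poincaré inequality with boundary singularities, arXiv:1008.4785.

[GK] N. Ghoussoub, X. S. Kang, Hardy–Sobolev critical elliptic equations with boundary singularities, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 21 (2004), 767–793.

[GMR] N. Ghoussoub, S. Mazumdar, F. Robert, Multiplicity and stability of the Pohozaev obstruction for Hardy–Schrödinger equations with boundary singularity, arXiv:1904.00087.

[GR] N. Ghoussoub, F. Robert, On the Hardy–Schrödinger operator with a boundary singularity, arXiv:1410.1913. Statement numbers refer to the version dated October 14, 2014. Published in revised form as: Hardy-singular boundary mass and Sobolev-critical variational problems, *Anal. PDE* 10 (2017), 1017–1079.

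[GR0] N. Ghoussoub, F. Robert, The effect of curvature on the best constant in the Hardy–Sobolev inequalities, *Geom. Funct. Anal.* 16 (2006), 1201–1245.

[GR2] N. Ghoussoub, F. Robert, Sobolev inequalities for the Hardy–Schrödinger operator: extremals and critical dimensions, arXiv:1506.05787.

[N] A. I. Nazarov, On the Dirichlet problem generated by the Maz'ya–Sobolev inequality, arXiv:1101.1616.

[SW] D. Smets, M. Willem, Partial symmetry and asymptotic behavior for some elliptic variational problems, *Calc. Var. Partial Differential Equations* 18 (2003), 57–75.
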